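\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\SO{\operatorname{SO}}
\newcommand\dist{\operatorname{dist}}
\newcommand\im{\operatorname{im}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fa{\mathfrak{a}}
\newcommand\bbv{\mathbb{V}}
\newcommand\bbw{\mathbb{W}}
\newcommand\bbr{\mathbb{R}}
\newcommand\cd{\mathcal{D}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\theenumi{\roman{enumi}}

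\begin{document}

\title[Isotropic Jacobi fields]{Isotropic Jacobi fields and the converse of a theorem of Bott and Samelson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a symmetric space, a Jacobi field that vanishes twice is the restriction of a Killing field. We prove that this
property characterizes the symmetric spaces among all compact simply connected Riemannian manifolds. It also forces
local symmetry for compact homogeneous spaces, and for geodesic orbit spaces, compact or not. In particular, this
proves Ziller's conjecture of 1977 on naturally reductive spaces. The proof turns the hypothesis into an algebraic
condition on the normal spaces to the isotropy orbits, and concludes with the skew-torsion holonomy theorem of
Olmos--Reggiani and Nagy.
\end{abstract}

\maketitle

\section{Introduction}

Isometries are the simplest source of conjugate points. If a Killing field vanishes at two points of a geodesic, but
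not along the whole of it, then these points are conjugate. A Jacobi field that vanishes at a point is called
{\it isotropic} if it is the restriction of a Killing field. (We always allow Killing fields of the universal cover,
which only weakens the hypotheses below.) Bott and Samelson \cite{BS} showed that on a symmetric space there is no
other source: every Jacobi field that vanishes twice is isotropic. This is the basis of their Morse theory of the
loop space.

It is natural to ask whether other spaces have this property. Chavel \cite{C1, C2} found that it fails on several
non-symmetric normal homogeneous spaces of positive curvature. Ziller \cite{Z} studied the Jacobi equation of
naturally reductive spaces and proposed the following conjecture: {\it a naturally reductive space on which all
Jacobi fields that vanish at two points are isotropic is locally symmetric.}

We prove the conjecture for a larger class of spaces. Recall that a complete Riemannian manifold is a
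{\it geodesic orbit space} if each geodesic is an orbit of a one-parameter group of isometries \cite{KV}. Naturally
reductive spaces are geodesic orbit spaces.

\begin{teo}\label{homogeneous}
Let $M$ be a geodesic orbit space, compact or not, or an arbitrary compact homogeneous Riemannian manifold. Then $M$
is locally symmetric if and only if every Jacobi field that vanishes twice is isotropic.
\end{teo}

As far as we know, the conjecture had been verified only in special cases: in dimension at most five by
Gonz\'alez-D\'avila and Salazar \cite{GS}, for compact $3$-symmetric spaces by Gonz\'alez-D\'avila \cite{G}, and for
normal homogeneous spaces of positive curvature by Gonz\'alez-D\'avila and Naveiro \cite{GN}. The last work answers a
question of Chavel, in which one only asks that {\it some} non-zero isotropic field vanishes at each pair of
conjugate points. We do not consider that variant here.

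In the compact simply connected case no homogeneity has to be assumed, and we obtain a full converse of the theorem
of Bott and Samelson.

\begin{teo}\label{converse}
For a compact simply connected Riemannian manifold $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is a symmetric space.
\item Every Jacobi field that vanishes twice is isotropic.
\item There is a point $p$, on an orbit of $\Iso(M)$ of maximal dimension, such that every Jacobi field that vanishes
at $p$ and at a later time is isotropic.
\end{enumerate}
\end{teo}

The examples in Remark \ref{examples} show that the hypotheses of these theorems cannot be dropped.

Bott and Samelson deduced their result from the stronger fact that the isotropy action of a symmetric space is
variationally complete. So Theorem \ref{homogeneous} has the following consequence.

\begin{cor}\label{variational}
Let $M=G/H$ be a geodesic orbit space or a compact homogeneous Riemannian manifold. If the action of $H$ on $M$ is
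variationally complete, then $M$ is locally symmetric.
\end{cor}

For compact spaces of non-negative curvature this corollary is known. In that case variationally complete actions are
hyperpolar, by Lytchak and Thorbergsson \cite{LT}, and one can apply \cite{HPTT}. We make no assumption on the
curvature.

The algebraic idea of the proof comes from the work of Olmos and Reggiani \cite{OR} on the uniqueness of the
canonical connection. They study $1$-forms $\Theta$, with values in a Lie algebra of skew-symmetric maps, such that
$\la\Theta_xy,z\ra$ is a $3$-form. By total skew-symmetry, the condition that $\Theta_xv$ is tangent to the orbit of
$v$ for all $x$ is the same as the condition that $\Theta_v$ vanishes on the normal space $\nu_v$ to this orbit. Their
skew-torsion holonomy theorem, obtained independently by Nagy \cite{N}, then leaves only the orthogonal group and the
adjoint representations.

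We apply this to the torsion $\Theta$ of the canonical connection. The point is that the hypothesis on Jacobi fields
controls $\Theta_v$ on $\nu_v$. For a naturally reductive space we first show that $\la\Theta_v\nu_v,\nu_v\ra=0$ for
all $v$, including the singular ones. This splits the space into isotropy irreducible factors. On each compact factor
we then show that $\Theta_v\nu_v=0$. Hence $\Theta$ takes values in the Lie algebra of a group that has the same
orbits as the isotropy group, and the skew-torsion holonomy theorem applies.

Both steps, and also the proof of homogeneity in Theorem \ref{converse}, rest on one estimate for bounded Jacobi
fields (Lemma \ref{bounded}). It is a relative version of the classical arguments of E.~Hopf, Green and Eberlein for
geodesics without conjugate points \cite{Gr, E}. The idea of factoring out the Killing fields is the one behind
Wilking's transversal Jacobi equation \cite{Wi}, as used in \cite{LT}.

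\section{Preliminaries and basic facts}

From now on $M$ is complete and simply connected, unless otherwise stated. Let $G=\Iso_0(M)$, whose Lie algebra $\fg$
consists of all the Killing fields. Fix $p\in M$. We write $\bbv=T_pM$ and $H=G_p$, and we let $\fh$ be the Lie
algebra of $H$. The group $H$ is compact, and it is connected if $M$ is homogeneous. A Killing field $A\in\fh$ acts on
$\bbv$ by $v\mapsto\nabla_vA$. The tangent and normal spaces at $v$ to the orbit $H.v$ are
$$\fh.v=\{\nabla_vA:A\in\fh\},\qquad \nu_v=(\fh.v)^\perp .$$
Observe that $v\in\nu_v$. We use the same notation for tangent vectors at other points.

Let $\gamma$ be the geodesic with $\gamma'(0)=v\neq0$. For Jacobi fields $X,Z$ along $\gamma$, the number
$$\omega(X,Z)=\la X',Z\ra-\la X,Z'\ra$$
does not depend on $t$. Let $Y(t):\bbv\to T_{\gamma(t)}M$ be the linear map such that $Y(t)w$ is the Jacobi field with
initial value $0$ and initial derivative $w$. If $Yw$ is the restriction of a Killing field $A$, then $A\in\fh$ and
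$w=\nabla_vA$. So, if all Jacobi fields that vanish at $p$ and at a later time are isotropic, then
\begin{equation}\label{I}
\ker Y(t)\subset\fh.v\qquad\text{for all $t>0$ and all $0\neq v\in\bbv$}.\tag{I}
\end{equation}
This is the form in which the hypothesis will be used.

\begin{nota}\label{easy}
We recall why the theorem of Bott and Samelson holds. On a symmetric space the operator $R_{\,\cdot\,,\gamma'}\gamma'$
is parallel. Hence, if $Yw$ vanishes for some $t>0$, then $w$ is a sum of eigenvectors of this operator with positive
eigenvalues. Thus $w=R_{x,v}v$ for some $x\in\bbv$. Since $R_{x,v}\in\fh$, the field $Yw$ is isotropic.
\end{nota}

We shall use the following result.

\begin{teo}[Skew-torsion holonomy theorem \cite{OR, N}]\label{STHT}
Let $K\neq\SO(\bbv)$ be a connected Lie subgroup of $\SO(\bbv)$ that acts irreducibly, and let $\fk$ be its Lie
algebra. Let $\Theta:\bbv\to\fk$ be a non-zero linear map such that $\la\Theta_xy,z\ra$ is a $3$-form. Then $\bbv$ is
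a compact simple Lie algebra with the bracket $(x,y)\mapsto\Theta_xy$, and $\fk=\{\Theta_x:x\in\bbv\}$.
\end{teo}

We also need three classical facts.
\begin{enumerate}
\item[(F1)] A non-compact simply connected homogeneous Riemannian manifold, whose connected isotropy group acts
irreducibly, is symmetric \cite{Wo}, \cite[7.46]{B}.
\item[(F2)] A simply connected homogeneous Riemannian manifold, whose isotropy group is transitive on the unit sphere,
is symmetric (see \cite{Sz} for a proof without classification).
\item[(F3)] Each element of a compact simple Lie algebra is perpendicular to some maximal abelian subalgebra. In
fact, by Kostant's theorem \cite{K}, the projection of an adjoint orbit to a maximal abelian subalgebra is the convex
hull of an orbit of the Weyl group, and so it contains $0$.
\end{enumerate}

\section{Bounded Jacobi fields}

In this section we assume (\ref{I}) and fix a geodesic $\gamma$ with $\gamma'(0)=v\neq 0$. Although $Y(t)$ is singular
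at the conjugate times, the inverse of its adjoint $Y(t)^*$ has no poles on $\nu_v$.

\begin{lema}\label{dual}
For each $\eta\in\nu_v$ there is a unique smooth field $u_\eta$ along $\gamma|_{(0,\infty)}$ such that
$Y(t)^*u_\eta(t)=\eta$. If $X$ is a Jacobi field with $X(0)=\xi\in\nu_v$, then
\begin{gather}
\la X,u_\eta\ra'=-\la u_\xi,u_\eta\ra,\label{derivative}\\
\la X,u_\eta\ra=t^{-1}\la\xi,\eta\ra+\la X'(0),\eta\ra+O(t)\qquad (t\to0).\label{expansion}
\end{gather}
\end{lema}

\begin{proof}
We identify the tangent spaces along $\gamma$ by parallel transport. Outside the discrete set of conjugate times we
must have $u_\eta=(Y^*)^{-1}\eta$.

Let $t_0>0$ be a conjugate time and let $\bbw=\ker Y(t_0)$. Let $D(t)$ be the symmetric map that is $(t-t_0)\Id$ on
$\bbw$ and $\Id$ on $\bbw^\perp$. Then $Y=\tilde YD$, where $\tilde Y$ is smooth near $t_0$. The map $\tilde Y(t_0)$
equals $Y'(t_0)$ on $\bbw$ and $Y(t_0)$ on $\bbw^\perp$. Both restrictions are injective. Their images are
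perpendicular, because $\omega(Yw,Yw')=0$ for all $w,w'$. So $\tilde Y(t_0)$ is invertible. By (\ref{I}) we have
$\eta\perp\bbw$, and hence $D^{-1}\eta=\eta$. Therefore $u_\eta=(\tilde Y^*)^{-1}\eta$, which is smooth at $t_0$.

Outside the conjugate times write $X=Ya$, so that $\la X,u_\eta\ra=\la a,\eta\ra$. For all $w\in\bbv$,
$$-\la\xi,w\ra=\omega(X,Yw)=\la Ya',Yw\ra .$$
Thus $Ya'=-u_\xi$, and $\la a',\eta\ra=\la Ya',u_\eta\ra=-\la u_\xi,u_\eta\ra$. By continuity, (\ref{derivative})
holds for all $t>0$. Finally, (\ref{expansion}) follows from $Y(t)=t\Id+O(t^3)$ and $X(t)=\xi+tX'(0)+O(t^2)$.
\end{proof}

\begin{lema}\label{bounded}
Let $X$ and $Z$ be Jacobi fields, bounded on $[0,\infty)$, whose initial values $\xi=X(0)$ and $\eta=Z(0)$ lie in
$\nu_v$. Let $b=\sup_{t\geq 0}\|X(t)\|$. Then:
\begin{enumerate}
\item if $\xi\neq0$, then $0<\la X(t),u_\xi(t)\ra\leq b^2/t$ for all $t>0$;
\item $\int_1^\infty\|u_\xi\|^2\,dt<\infty$;
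\item $\omega(X,Z)=0$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\xi\neq0$ and $\varphi=\la X,u_\xi\ra$. The field $u_\xi$ has no zeros, since $Y^*u_\xi=\xi$. By
(\ref{derivative}), $\varphi'=-\|u_\xi\|^2<0$. Moreover, wherever $\varphi\neq0$,
$$(1/\varphi)'=\|u_\xi\|^2/\varphi^2\geq 1/b^2 .$$
Suppose that $\varphi(t_1)\leq0$ for some $t_1>0$. Then $1/\varphi$ is negative on $(t_1,\infty)$, and its derivative
is at least $1/b^2$ there. This is impossible, so $\varphi>0$. By (\ref{expansion}), $1/\varphi\to0$ as $t\to0$. Hence
$1/\varphi\geq t/b^2$, which proves (i). The integral in (ii) is at most $\varphi(1)$. If $\xi=0$, then $u_\xi=0$ and
(ii) is trivial.

By (\ref{derivative}), the function $\la X,u_\eta\ra-\la Z,u_\xi\ra$ is constant, and by (\ref{expansion}) its value
is $\omega(X,Z)$. By (ii), applied to $X$ and to $Z$, there is a sequence $t_k\to\infty$ along which both $u_\xi$ and
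$u_\eta$ tend to zero. Since $X$ and $Z$ are bounded, the constant is zero.
\end{proof}

As a first application we show that homogeneity is automatic in the compact case.

\begin{prop}\label{transitive}
Let $M$ be compact and simply connected. Assume that (\ref{I}) holds at a point $p$ whose $G$-orbit has maximal
dimension. Then $G$ is transitive on $M$.
\end{prop}

\begin{proof}
Let $N=G.p$. Suppose that $N\neq M$, and let $0\neq v\in\bbv$ be normal to $N$. Since $N$ has maximal dimension, $\fh$
acts trivially on the normal space of $N$, by the slice theorem. So $\fh.v=\{0\}$ and $\nu_v=\bbv$. In particular, by
(\ref{I}), no point of $\gamma|_{(0,\infty)}$ is conjugate to $p$.

We claim that $N$ has no focal points along $\gamma|_{(0,\infty)}$. Let $X\neq0$ be an $N$-Jacobi field, that is, the
variation field of a family of geodesics that start perpendicularly from $N$. Let $\xi=X(0)\in T_pN$. If $\xi=0$,
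then $X$ has no positive zeros, as we have just seen. If $\xi\neq0$, choose $A\in\fg$ with $A_p=\xi$. Then $X-A$ is an
$N$-Jacobi field that vanishes at $0$. So $X=A+Yw$, with $w\perp T_pN$. The field $A$ is bounded, because $M$ is
compact. By Lemma \ref{bounded} (i),
$$\la X,u_\xi\ra=\la A,u_\xi\ra+\la w,\xi\ra=\la A,u_\xi\ra>0 .$$
So $X$ has no positive zeros in this case either, and the claim follows.

Since $G$ is transitive on $N$, the normal exponential map of $N$ is a local diffeomorphism. We conclude by a standard
argument (cf.\ \cite{H}). Pull back the metric to the normal bundle. By the Gauss lemma, the norm of a normal vector
is a $1$-Lipschitz function for this metric. It is a proper function, since $N$ is compact. So the metric is
complete, and the normal exponential map is a covering. It is a diffeomorphism, because $M$ is simply connected. But
$M$ is compact and the normal bundle is not, a contradiction.
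\end{proof}

\section{The splitting of the isotropy representation}

In this section $M$ is homogeneous. Consider the following condition:
\begin{equation}\label{C}
\la\nabla_vA,B_p\ra=\la\nabla_vB,A_p\ra\quad\text{for all $v\in\bbv$ and $A,B\in\fg$ with $A_p,B_p\in\nu_v$}.\tag{C}
\end{equation}
The difference of the two sides is $\omega(A,B)$, computed along the geodesic with initial vector $v$. It depends
only on the vectors $A_p,B_p\in\nu_v$. In fact, if $A\in\fh$, then both sides vanish.

\begin{prop}\label{conditionC}
Let $M$ be the universal cover of a compact homogeneous Riemannian manifold or of a geodesic orbit space. Then
(\ref{I}) implies (\ref{C}).
\end{prop}

\begin{proof}
Let $v\neq0$, and let $\xi=A_p$ and $\eta=B_p$ lie in $\nu_v$.

\smallbreak
{\bf Case (a).} Assume that $M$ covers a compact homogeneous manifold. The Killing fields of that manifold lift to
bounded Killing fields of $M$, and their values fill $\bbv$. So we may assume that $A$ and $B$ are bounded. Then
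$\omega(A,B)=0$, by Lemma \ref{bounded} (iii).

\smallbreak
{\bf Case (b).} Assume that $M$ covers a geodesic orbit space, so that it is itself such a space. The linear
functional $C\mapsto\la\xi,\nabla_vC\ra$ on $\fg$ vanishes on $\fh$. Hence there is a unique Jacobi field $X$ along
$\gamma$ such that
\begin{equation}\label{X}
X(0)=\xi,\qquad \la X'(0),C_p\ra=\la\xi,\nabla_vC\ra\quad\text{for all }C\in\fg .
\end{equation}
The second equation says that $\omega(X,C)=0$ for all $C\in\fg$. Applying it to the Killing fields that vanish at
$\gamma(t)$, we see that $X(t)\in\nu_{\gamma'(t)}$ for all $t$. We shall prove that $X$ is bounded.

Let $F:TM\to\bbr$ be the $G$-invariant function whose restriction to $\bbv$ is $\dist(\,\cdot\,,H.v)^2$. It is smooth
near the orbit $G.v\subset TM$, and both $F$ and $dF$ vanish on this orbit. Since every geodesic is an orbit, $F$ is
invariant under the geodesic flow, and $\gamma'(t)\in G.v$ for all $t$.

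Let $J$ be the Jacobi field of a variation $\gamma_s$ of $\gamma$ through geodesics. For a given $t$ choose
$C\in\fg$ with $C_{\gamma(t)}=J(t)$, and let $\zeta(t)$ be the projection of $(J-C)'(t)$ to $\nu_{\gamma'(t)}$. Move
the vector $\gamma_s'(t)$ by the flow of $C$ for time $-s$. This does not change the value of $F$, and it gives a
curve in $TM$ that is tangent, at $s=0$, to the line $s\mapsto\gamma'(t)+s(J-C)'(t)$. On $T_{\gamma(t)}M$ the function
$F$ is the squared distance to the isotropy orbit of $\gamma'(t)$. Therefore
$$F(\gamma_s'(t))=s^2\|\zeta(t)\|^2+O(s^3).$$
The left-hand side does not depend on $t$. So $\|\zeta(t)\|$ is constant.

Now fix $t$, and take the Jacobi field $J$ with $J(t)=0$ and $J'(t)=X(t)$. Then $\zeta(t)=X(t)$. If $C\in\fg$ satisfies
$C_p=J(0)$, then
$$\|X(t)\|^2=\omega(J,X)=\omega(J-C,X)=\la\zeta(0),\xi\ra\leq\|X(t)\|\,\|\xi\| .$$
Thus $\|X(t)\|\leq\|\xi\|$, and $X$ is bounded.

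Let $Z$ be the Jacobi field defined by (\ref{X}) with $\eta$ in place of $\xi$. By Lemma \ref{bounded} (iii),
$$0=\omega(X,Z)=\la\xi,\nabla_vB\ra-\la\eta,\nabla_vA\ra ,$$
which is (\ref{C}).
\end{proof}

\begin{nota}
If $M$ is naturally reductive with respect to $G$, and $\Theta$ is the torsion of the canonical connection, then
(\ref{C}) says that $\la\Theta_v\nu_v,\nu_v\ra=0$. It is important that (\ref{C}) holds for all $v$, and not only for
the vectors of principal type. The next proof uses it for vectors in proper invariant subspaces.
\end{nota}

\begin{prop}\label{splitting}
Assume (\ref{C}). Then every $G$-invariant distribution on $M$ is parallel.
\end{prop}

\begin{proof}
Let $\cd$ be such a distribution. The subspaces $\bbv_1=\cd_p$ and $\bbv_2=\bbv_1^\perp$ are $H$-invariant. For
$x\in\bbv$, $v\in\bbv_1$ and $w\in\bbv_2$ define
$$\beta(x,v,w)=\la\nabla_vA,w\ra=-\la\nabla_wA,v\ra,\qquad\text{where $A\in\fg$, $A_p=x$}.$$
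This does not depend on the choice of $A$, because $\fh.v\subset\bbv_1$. If $\sigma$ is a section of $\cd$, then so is
$[A,\sigma]=\nabla_A\sigma-\nabla_\sigma A$. Hence $\la\nabla_x\sigma,w\ra=\beta(x,\sigma_p,w)$. By homogeneity, it is
enough to show that $\beta=0$.

Let $x,v\in\bbv_1$ and $w\in\bbv_2$. Both $v$ and $w$ lie in $\nu_v$. So (\ref{C}), with $A_p=v$ and $B_p=w$, gives
$$\beta(v,v,w)=\la\nabla_vB,v\ra=0 .$$
Both $x$ and $v$ lie in $\nu_w$. So (\ref{C}), applied in the direction $w$ with $A_p=x$ and $B_p=v$, gives
$$\beta(x,v,w)=\beta(v,x,w).$$
Thus $\beta(\,\cdot\,,\cdot\,,w)$ is both skew-symmetric and symmetric on $\bbv_1$. Hence $\beta(x,v,w)=0$ for
$x\in\bbv_1$. Exchanging the roles of $\bbv_1$ and $\bbv_2$, we obtain the same for $x\in\bbv_2$.
\end{proof}

\section{Normal homogeneous spaces and their skew-torsion system}

In this section $M=G/H$ is compact and its metric is normal homogeneous. That is, $\fg$ carries an
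$\Ad(G)$-invariant inner product $\la\,\,,\,\ra$ such that the natural identification of $\fm=\fh^\perp$ with $\bbv$
is an isometry. We now use the bracket of the Lie group $G$, so that $\fh.v=[\fh,v]$. Let $\pi:\fg\to\fm$ be the
orthogonal projection, and let
$$\Theta_xy=\pi[x,y]\qquad(x,y\in\fm).$$
Up to sign, $\Theta$ is the torsion of the canonical connection $\nabla^c$, and $\la\Theta_xy,z\ra$ is a $3$-form.

\begin{lema}\label{commute}
Assume (\ref{I}). Then $[v,\xi]=0$ for all $v\in\fm$ and $\xi\in\nu_v$.
\end{lema}

\begin{proof}
Let $v\neq0$. Then $\gamma(t)=\Exp(tv).p$, and we identify $T_{\gamma(t)}M$ with $\fm$ by means of the isometry
$\Exp(tv)$. The Killing field of $z\in\fg$, restricted to $\gamma$, becomes $\pi e^{-t\ad_v}z$. Differentiating the
family of geodesics $\Exp(t(v+sw)).p$, where $w\in\fm$, we get
\begin{equation}\label{Y}
Y(t)w=\pi\int_0^te^{-\tau\ad_v}w\,d\tau .
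\end{equation}

Let $\xi\in\nu_v$. Then $[v,\xi]\in\fm$, since $\la[v,\xi],\fh\ra=\la\xi,[\fh,v]\ra=0$. By (\ref{Y}),
$$Y(t)[v,\xi]+\pi e^{-t\ad_v}\xi=\xi .$$
So the constant $\xi$ is a Jacobi field, of norm $\|\xi\|$.

Write each $w\in\fm$ as $w_0+w_1$, according to the orthogonal decomposition $\fg=\ker\ad_v\oplus\im\ad_v$, and let
$Pw=\pi w_0$. Since $\la Pw,w'\ra=\la w_0,w_0'\ra$, the map $P:\fm\to\fm$ is symmetric, with eigenvalues in $[0,1]$.
It vanishes on $[\fh,v]$, and so it leaves $\nu_v$ invariant. By (\ref{Y}),
$$Y(t)w-tPw=\pi\int_0^te^{-\tau\ad_v}w_1\,d\tau .$$
This is bounded in $t$, because $\ad_v$ is skew-symmetric and invertible on its image.

Let now $\xi\in\nu_v$ be a unit eigenvector of $P$, with eigenvalue $\lambda$. Let $c$ be a bound for
$\|Y(t)\xi-t\lambda\xi\|$. By Lemma \ref{bounded} (i), applied to the constant Jacobi field $\xi$, we have
$\la\xi,u_\xi(t)\ra\leq1/t$. Hence
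$$1=\la Y(t)\xi,u_\xi(t)\ra\leq t\lambda\la\xi,u_\xi(t)\ra+c\|u_\xi(t)\|\leq\lambda+c\|u_\xi(t)\| .$$
By Lemma \ref{bounded} (ii), $\|u_\xi(t)\|$ takes arbitrarily small values. So $\lambda=1$. Then
$\|\xi_0\|=\|\xi\|$, that is, $\xi\in\ker\ad_v$. These eigenvectors span $\nu_v$.
\end{proof}

\begin{prop}\label{irreducible}
Let $M$ be a simply connected homogeneous Riemannian manifold such that $H$ acts irreducibly on $\bbv$. If (\ref{I})
holds, then $M$ is symmetric.
\end{prop}

\begin{proof}
By (F1) we may assume that $M$, and hence $G$, is compact. Choose an $\Ad(G)$-invariant inner product on $\fg$. Since
$H$ is irreducible, we can rescale it so that it induces the metric of $M$. So $M$ is normal homogeneous.

The curvature tensor $R$ is $G$-invariant, and hence $\nabla^c$-parallel. The Levi-Civita connection differs from
$\nabla^c$ by $\frac12\Theta$. Therefore
\begin{equation}\label{nablaR}
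\nabla_xR=\tfrac12\,\Theta_x.R\qquad (x\in\bbv).
\end{equation}
In particular, we may assume that $\Theta\neq0$.

Let $x,v\in\bbv$ and $\xi\in\nu_v$. By total skew-symmetry and Lemma \ref{commute},
$$\la\Theta_xv,\xi\ra=\la\Theta_v\xi,x\ra=0 .$$
Thus the linear vector field $\Theta_x$ is tangent to all the $H$-orbits in $\bbv$, and its flow preserves each of
them. Let $K$ be the identity component of the group of all linear isometries of $\bbv$ that preserve every
$H$-orbit. Then $K$ contains $H$ and has the same orbits as $H$. So $K$ acts irreducibly, and we have just seen that
$\Theta$ takes values in its Lie algebra $\fk$.

If $K=\SO(\bbv)$, then $H$ is transitive on the unit sphere, and $M$ is symmetric by (F2).

Assume that $K\neq\SO(\bbv)$. By Theorem \ref{STHT}, $\Theta$ is the bracket of a compact simple Lie algebra and
$\fk=\{\Theta_x:x\in\bbv\}$. Regard $\fh$ as a subalgebra of $\fk$, and let $\fa=\{x\in\bbv:\Theta_x\in\fh\}$. Since
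$\fh.v=\fk.v$, we have that
$$\bbv=\fa+\ker\Theta_v\qquad\text{for all }v\in\bbv .$$
Let $z\perp\fa$. By (F3), $z$ is perpendicular to a maximal abelian subalgebra of $\bbv$. This subalgebra equals
$\ker\Theta_v$ for any of its regular elements $v$. Hence $z=0$, and so $\fa=\bbv$. Thus each $\Theta_x$ belongs to the
isotropy algebra, and therefore it annihilates $R$. By (\ref{nablaR}), $\nabla R=0$.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
One implication is the theorem of Bott and Samelson (Remark \ref{easy}). For the other one, replace $M$ by its
universal cover, which satisfies (\ref{I}). Decompose
$$\bbv=\bbv_1\oplus\cdots\oplus\bbv_k$$
into mutually perpendicular $H$-irreducible subspaces. By Propositions \ref{conditionC} and \ref{splitting}, the
corresponding $G$-invariant distributions are parallel. By the de Rham theorem, $M=M_1\times\cdots\times M_k$, and $G$
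preserves this product structure. So each $M_i$ is homogeneous, with irreducible connected isotropy group, and each
Killing field of $M$ is a sum of Killing fields of the factors.

A Jacobi field of $M_i$ that vanishes twice is also a Jacobi field of $M$. Hence it is the restriction of a Killing
field of $M$, and therefore of a Killing field of $M_i$. So $M_i$ satisfies (\ref{I}). By Proposition
\ref{irreducible} each $M_i$ is symmetric, and so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By Remark \ref{easy}, (i) implies (ii), and clearly (ii) implies (iii). Assume (iii). By Proposition
\ref{transitive}, $M$ is homogeneous, and hence (ii) holds. By Theorem \ref{homogeneous}, $M$ is locally symmetric.
It is symmetric, since it is complete and simply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{variational}]
Variational completeness means the following. If an $N$-Jacobi field of an $H$-orbit $N$ is tangent to an $H$-orbit at
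a later time, then it is the restriction of a Killing field induced by $H$. We apply this to the orbit $N=\{p\}$. It
follows that every Jacobi field that vanishes at $p$ and at a later time is isotropic. Since $M$ is homogeneous,
Theorem \ref{homogeneous} applies.
\end{proof}

\begin{nota}\label{examples}
The following examples show that the hypotheses are needed.

(a) In Theorem \ref{converse} (iii) the point cannot be arbitrary. At a pole of any sphere of revolution, the Jacobi
fields that vanish twice come from the rotations.

(b) Theorem \ref{converse} fails for compact manifolds with infinite fundamental group. Consider the product of a
round sphere with a closed surface of non-constant negative curvature.

(c) Theorem \ref{homogeneous} fails for general non-compact homogeneous spaces. There are non-symmetric ones of
negative curvature, and they have no conjugate points at all.

(d) Theorem \ref{converse} fails without compactness, even for manifolds that have conjugate points and are not
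products. Let $M=\bbr\times S^n$, $n\geq2$, with the metric $dr^2+\cosh^2(r)\,g_{S^n}$. Its scalar curvature is not
constant, so it is not locally symmetric. The planes that contain $\partial_r$ have curvature $-1$, and so the radial
geodesics have no conjugate points. Any other geodesic lies in a totally geodesic surface $S=\bbr\times S^1$ of
curvature $-1$, where $S^1$ is a great circle. Along it, the Jacobi equation splits into a part tangent to $S$ and a
part normal to $S$. A non-zero solution of the first part has at most one zero. All the $2(n-1)$ dimensions of
solutions of the second part are given by Killing fields induced by $\SO(n+1)$. Hence every Jacobi field that vanishes
twice is isotropic.
\end{nota}

\end{document}
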